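\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Narrow Operators, Strict Singularity and Lyapunov Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Narrow operator, strictly singular operator, Rademacher system, rearrangement invariant space, Lyapunov convexity theorem}
\subjclass[2020]{47B38, 46B03, 46E30, 46G10}

\begin{abstract}
We solve a 1990 problem of Plichko and Popov by proving that, for $1\le p<\infty$, every $\ell_2$-strictly singular operator from $L_p$ into an arbitrary Banach space is narrow.
More generally, this holds on a rearrangement invariant space exactly when the space contains the separable part of the Orlicz space $\exp L_2$.
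We also settle a question of Mykhaylyuk, Popov, Randrianantoanina and Schechtman, who asked whether a non-narrow operator on $L_p$, $1<p\le2$, must be an isomorphism on some $L_p(A)$.
The answer is positive for $p=2$ and negative for every $1<p<2$.
Finally, we show that a Banach space of finite cotype has the Lyapunov convexity property if and only if it contains no copy of $\ell_2$.
\end{abstract}

\maketitle

\section{Introduction}

Narrow operators were introduced by Plichko and Popov~\cite{PP} as an extension of compact operators on function spaces.
The notion has its roots in the study of weak forms of embeddings of $L_1$~\cite{BR,Ros}, and it is closely tied to Lyapunov's convexity theorem~\cite{KP} and to the Daugavet equation~\cite{KSW}.
The monograph~\cite{PR} gives a full account of the theory.

Recall that an operator $T$ from a function space $E$ into a Banach space $X$ is \emph{narrow} if, for every measurable set $A$ and every $\varepsilon>0$, there is a function $r$ with
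\[
r^2=\mathbf 1_A,\qquad \int r\,d\mu=0\qquad\text{and}\qquad \|Tr\|<\varepsilon .
\]
Compact operators on $L_p$, $1\le p<\infty$, are narrow.
Plichko and Popov asked whether the same is true of strictly singular operators, and even of \emph{$\ell_2$-strictly singular} operators, that is, those which are not an isomorphism on any subspace isomorphic to $\ell_2$; see \cite{PP}, \cite{MPRS} and \cite{PR}.

Several cases are known.
Bourgain and Rosenthal~\cite{BR} proved that an operator from $L_1$ which fixes no copy of $\ell_1$ is narrow, and this answers the first question for $p=1$.
The second question has a positive answer for operators from $L_p$ into itself when $p=1$~\cite{Ros} or $1<p<2$~\cite{JMST}, and for regular operators from $L_p$ into order continuous Banach lattices~\cite{FR}.
The closest earlier result is due to Mykhaylyuk, Popov, Randrianantoanina and Schechtman~\cite{MPRS}, who obtained a positive answer when $1<p<\infty$ and $X$ has an unconditional basis.
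To our knowledge, the problem has remained open for general $X$.

Our main result removes every assumption on the range and identifies the copies of $\ell_2$ that are fixed.
Below, $G$ is the closure of $L_\infty$ in the Orlicz space $\exp L_2$. It is contained in $L_p$ for every $p<\infty$.

\begin{theorem}\label{thm:main}
Let $E$ be a K\"othe space on an atomless probability space such that $G\subset E$, for instance $E=L_p$ with $1\le p<\infty$.
Let $X$ be a Banach space and let $T\colon E\to X$ be an operator.
Then $T$ fails to be narrow if and only if there is a set $A$ of positive measure such that $T$ is an isomorphism on the closed span of every Rademacher system on $A$.
In particular, every $\ell_2$-strictly singular operator from $E$ into $X$ is narrow.
\end{theorem}

Among rearrangement invariant spaces, the hypothesis $G\subset E$ is also necessary, even for strictly singular operators (Theorem~\ref{thm:ri}).
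This follows from a theorem of Hern\'andez, Novikov and Semenov~\cite{HNS}.

The proof parallels, in outline, the stabilization lemma of Ribeiro and Rodr\'iguez-Vidanes~\cite[Lemma~5.2]{RRV}, which they used to construct countable weak $\pi$-bases in spaces with a $1$-unconditional basis.
Their idea is to fix an extremal value $L$, move to a point where $L$ is almost attained, and exploit the freedom to change the sign of a perturbation.
Since no choice of sign can push the value above $L$, one obtains an estimate valid for all perturbations at once.
We argue similarly with an energy which rewards the $L_2$-norm of $x$ and penalizes $\|Tx\|$.
A Rademacher sum, added with one of the two signs, raises the first term by a definite amount, so its image under $T$ cannot be small.
The sign changes take place in the domain, and this is why no unconditional structure is needed in $X$.

Two older ideas are also present.
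Excluding an extremal function by a perturbation $\pm h$ goes back to Lindenstrauss's proof of Lyapunov's theorem~\cite{Lin}.
Our energy is also a variational substitute for the stopped random walks used to approximate signs in~\cite{KS,MPRS}.

We next consider a second question from~\cite{MPRS}.
Rosenthal~\cite{Ros} proved that an operator on $L_1$ fails to be narrow if and only if it is an isomorphism on $L_1(A)$ for some set $A$ of positive measure.
The analogous statement is false for $p>2$, and it is asked in~\cite{MPRS} whether it holds for $1<p\le2$.
There it is proved under an additional growth condition on the functions with small image.
A variant of our argument shows that the statement is true for $p=2$ (Corollary~\ref{cor:two}), and we construct a counterexample for each $1<p<2$ (Theorem~\ref{thm:counter}).
Thus Rosenthal's characterization is valid precisely for $p=1$ and $p=2$.

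Finally, we turn to vector measures.
A Banach space has the \emph{Lyapunov property} if the range of every atomless countably additive measure with values in it has convex closure.
Hilbert space fails this property, whereas Kadets and Schechtman~\cite{KS} established it for $c_0$ and for $\ell_p$, $1\le p<\infty$, $p\ne2$.
We prove that, in spaces of finite cotype, a copy of $\ell_2$ is the only obstruction (Theorem~\ref{thm:lyapunov}).

Section~\ref{sec:prelim} fixes the notation and contains two elementary facts about signs.
Section~\ref{sec:rademacher} is devoted to the stabilization lemma, Theorem~\ref{thm:main} and its first consequences.
In Section~\ref{sec:quadratic} we characterize non-narrow operators by a quadratic lower estimate, and in Section~\ref{sec:counter} we give the counterexample for $1<p<2$.
Section~\ref{sec:lyapunov} deals with the Lyapunov property.

\section{Preliminaries}\label{sec:prelim}

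Banach spaces are real, except in Remark~\ref{rem:complex}, and operators are linear and bounded.
Throughout, $(\Omega,\Sigma,\mu)$ is an atomless probability space, $L_p=L_p(\mu)$, and $t_+:=\max\{t,0\}$.
For $A\in\Sigma$, we write $L_p(A)$ for the functions in $L_p$ which vanish outside $A$.
A \emph{sign on $A$} is a measurable function $r$ with $r^2=\mathbf 1_A$.

A \emph{K\"othe space} is a Banach space $E$ of classes of measurable functions which contains $L_\infty$ and in which $|x|\le|y|$ and $y\in E$ imply $x\in E$ and $\|x\|_E\le\|y\|_E$.
An inclusion between K\"othe spaces is a positive operator, so it is automatically bounded.

\begin{definition}
The space $G$ is the closure of $L_\infty$ in the Orlicz space with norm
\[
\|x\|_G:=\inf\Big\{t>0\colon \int\big(e^{(x/t)^2}-1\big)\,d\mu\le1\Big\}.
\]
\end{definition}

Note that $\|\mathbf 1_B\|_G=\big(\log(1+1/\mu(B))\big)^{-1/2}$ tends to $0$ with $\mu(B)$.

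\begin{definition}
An operator $T\colon L_\infty\to X$ is \emph{order-to-norm continuous} if $\|Tx_n\|\to0$ for every uniformly bounded sequence $(x_n)$ which tends to $0$ in measure.
\end{definition}

Every operator defined on $G$, or on $L_p$ with $p<\infty$, has an order-to-norm continuous restriction to $L_\infty$.
Narrowness depends only on this restriction.

\begin{definition}
Let $\mu(A)>0$.
A \emph{Rademacher system on $A$} is a sequence $(r_n)_{n=1}^\infty$ of signs on $A$ which are independent and have mean zero for the normalized restriction of $\mu$ to $A$.
A \emph{normalized Rademacher sum on $A$} is a finite sum $g=\sum_n a_nr_n$, where $(r_n)$ is such a system and $\sum_n a_n^2=1$.
\end{definition}

Every normalized Rademacher sum $g$ on $A$ satisfies
\begin{equation}\label{eq:subgaussian}
\int g^2\,d\mu=\mu(A),\qquad \int_A e^{g^2/4}\,d\mu\le\sqrt2\,\mu(A)\qquad\text{and}\qquad \|g\|_G\le2 .
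\end{equation}
Indeed, $\int_Ae^{tg}\,d\mu=\mu(A)\prod_n\cosh(ta_n)\le\mu(A)e^{t^2/2}$ for every real $t$.
Taking $t=Z/\sqrt2$, with $Z$ a standard Gaussian variable, and averaging in $Z$ gives the second estimate. The third follows from the second.

The next lemma is well known (see~\cite{PR}). We include its short proof.

\begin{lemma}\label{lem:signs}
Let $T\colon L_\infty\to X$ be order-to-norm continuous.
\begin{enumerate}
\item[(i)] If $T$ is not narrow, there are a set $A_0$ of positive measure and $\delta\in(0,1]$ such that $\|Tr\|\ge\delta$ for every sign $r$ on $A_0$, whatever its mean.
\item[(ii)] If $T$ is narrow, $\mu(A)>0$ and $(\varepsilon_n)$ is a sequence of positive numbers, there is a Rademacher system $(r_n)$ on $A$ with $\|Tr_n\|<\varepsilon_n$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume that every set of positive measure carries signs with arbitrarily small image.
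Fix such a set $A$ and $n\in\mathbb N$.
Split $A$ into $n$ sets of equal measure, and choose signs $s_1,\dots,s_n$ on them with $\|Ts_i\|\le n^{-2}$.
Since $|\int s_i\,d\mu|\le1/n$, we may choose $\theta_i=\pm1$ successively so that $r:=\sum_i\theta_is_i$ satisfies $|\int r\,d\mu|\le1/n$.
Then $r$ is a sign on $A$ and $\|Tr\|\le1/n$.
Reversing $r$ on a suitable set of measure at most $1/(2n)$ gives a sign $r'$ on $A$ of mean zero.
By order-to-norm continuity, $\|T(r'-r)\|\to0$ as $n\to\infty$.
Hence $T$ is narrow.

(ii) Suppose that $r_1,\dots,r_{n-1}$ have been chosen. They divide $A$ into $2^{n-1}$ sets of equal measure.
On each of these sets, take a sign of mean zero whose image has norm less than $2^{1-n}\varepsilon_n$, and let $r_n$ be their sum.
\end{proof}

\section{Rademacher sums and non-narrow operators}\label{sec:rademacher}

The following stabilization lemma is the core of Theorem~\ref{thm:main}.
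The order of the choices matters: the size $\varepsilon$ of the perturbation is fixed first, and the almost extremal point is selected afterwards.

\begin{lemma}\label{lem:stabilization}
Let $T\colon G\to X$ be an operator which is not narrow.
Then there are a set $A$ of positive measure and $c>0$ such that $\|Tg\|\ge c$ for every normalized Rademacher sum $g$ on $A$.
\end{lemma}

\begin{proof}
We may assume that $\|T\|\le1$.
Take $A_0$ and $\delta$ from Lemma~\ref{lem:signs}(i), and set $\theta:=\delta/4$.
For $t\in\mathbb R$, define
\[
w(t):=\exp\Big(\frac{(|t|-1)_+^2}{\theta^2}\Big)-1\qquad\text{and}\qquad u(t):=\min\{t^2,1\}-2w(t).
\]
For $x\in L_\infty(A_0)$, define
\[
\Phi(x):=\int u(x)\,d\mu-\frac8\delta\,\|Tx\|,
\]
and let $L$ be the supremum of $\Phi$ on $L_\infty(A_0)$.
Since $\Phi(0)=0$ and $u\le1$, we have $0\le L\le1$.

Choose $\rho\in(0,1)$ so small that
\begin{equation}\label{eq:rho}
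\rho\|\mathbf 1\|_G+\|\mathbf 1_B\|_G<\frac\delta2\qquad\text{whenever }\mu(B)\le\rho,
\end{equation}
and write $A(x):=\{\omega\in A_0\colon|x(\omega)|\le1-\rho\}$.
We claim that
\begin{equation}\label{eq:room}
\mu(A(x))>\rho\qquad\text{whenever }\Phi(x)\ge-1.
\end{equation}
Indeed, $\Phi(x)\ge-1$ implies that $2\int w(x)\,d\mu+\frac8\delta\|Tx\|\le2$.
Therefore,
\[
\big\|(|x|-1)_+\big\|_G\le\theta=\frac\delta4\qquad\text{and}\qquad\|Tx\|\le\frac\delta4 .
\]
Let $r$ be the sign on $A_0$ which equals $1$ where $x\ge0$ and $-1$ where $x<0$.
Then
\[
|r-x|\le(|x|-1)_++\rho+\mathbf 1_{A(x)} .
\]
If $\mu(A(x))\le\rho$, then \eqref{eq:rho} gives $\|r-x\|_G<3\delta/4$, and so $\|Tr\|<\delta$.
This contradicts the choice of $A_0$ and proves \eqref{eq:room}.

We next estimate the effect of a symmetric perturbation.
For $|t|\le1-\rho$ and $s\in\mathbb R$, we have
\begin{equation}\label{eq:pointwise}
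\frac{u(t+s)+u(t-s)}2-u(t)\ \ge\ s^2-3e^{s^2/\theta^2}\,\mathbf 1_{\{|s|>\rho\}} .
\end{equation}
If $|s|\le\rho$, both sides equal $s^2$, because $u$ is the square function on $[-1,1]$.
If $|s|>\rho$, then $(|t\pm s|-1)_+\le|s|$ and $u(t)\le1$, so the left-hand side is at least $-2e^{s^2/\theta^2}$.
Since $\theta\le1$, we also have $s^2\le e^{s^2/\theta^2}$, and \eqref{eq:pointwise} follows.

Now fix $0<\varepsilon\le\theta/3$ so small that
\begin{equation}\label{eq:eps}
5e^{-\rho^2/(8\varepsilon^2)}\le\frac{\rho\varepsilon^2}4 .
\end{equation}
Then choose $x\in L_\infty(A_0)$ with
\begin{equation}\label{eq:almost}
\Phi(x)>L-\frac{\rho\varepsilon^2}4,
\end{equation}
and put $A:=A(x)$.
By \eqref{eq:room}, $\mu(A)>\rho$.

Let $g$ be any normalized Rademacher sum on $A$.
On the set $\{|\varepsilon g|>\rho\}$, we have
\[
e^{\varepsilon^2g^2/\theta^2}\le e^{g^2/8}\le e^{-\rho^2/(8\varepsilon^2)}e^{g^2/4}.
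\]
We integrate \eqref{eq:pointwise} over $A$ with $t=x(\omega)$ and $s=\varepsilon g(\omega)$.
Since $g$ vanishes outside $A$, \eqref{eq:subgaussian} and \eqref{eq:eps} yield
\[
\int\Big(\frac{u(x+\varepsilon g)+u(x-\varepsilon g)}2-u(x)\Big)d\mu
\ge\varepsilon^2\mu(A)-3\sqrt2\,e^{-\rho^2/(8\varepsilon^2)}\ge\frac{3\rho\varepsilon^2}4 .
\]
Both $x+\varepsilon g$ and $x-\varepsilon g$ belong to $L_\infty(A_0)$, and $\|T(x\pm\varepsilon g)\|\le\|Tx\|+\varepsilon\|Tg\|$.
Hence, by \eqref{eq:almost},
\[
L\ge\frac{\Phi(x+\varepsilon g)+\Phi(x-\varepsilon g)}2
\ge\Phi(x)+\frac{3\rho\varepsilon^2}4-\frac{8\varepsilon}\delta\|Tg\|
>L+\frac{\rho\varepsilon^2}2-\frac{8\varepsilon}\delta\|Tg\| .
\]
Thus $\|Tg\|\ge c:=\delta\rho\varepsilon/16$, and $c$ does not depend on $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the norm of the inclusion $G\subset E$, and assume that $T$ is not narrow.
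Apply Lemma~\ref{lem:stabilization} to the restriction of $T$ to $G$.
By \eqref{eq:subgaussian}, every Rademacher system $(r_n)$ on $A$ and every finitely supported $a=(a_n)$ satisfy
\begin{equation}\label{eq:equivalence}
c\|a\|_{\ell_2}\le\Big\|T\sum_na_nr_n\Big\|\le\|T\|\,\Big\|\sum_na_nr_n\Big\|_E\le2K\|T\|\,\|a\|_{\ell_2}.
\end{equation}
So the closed span of $(r_n)$ in $E$ is isomorphic to $\ell_2$, and $T$ is an isomorphism on it.
In particular, $T$ is not $\ell_2$-strictly singular.

Conversely, let $T$ be narrow and let $\mu(A)>0$.
Lemma~\ref{lem:signs}(ii) provides a Rademacher system on $A$ with $\|Tr_n\|\to0$, whereas $\|r_n\|_E=\|\mathbf 1_A\|_E>0$.
Hence $T$ is not an isomorphism on its span.
\end{proof}

\begin{remark}\label{rem:complex}
The last assertion of Theorem~\ref{thm:main} also holds for complex spaces.
If $T$ is not narrow, then \eqref{eq:equivalence} holds for real coefficients, so the complex closed span $V$ of $(r_n)$ is isomorphic to $\ell_2$.
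Let $\overline X$ be the complex conjugate of $X$.
The operator $v\mapsto(Tv,T\overline v)$ from $V$ into $X\oplus\overline X$ is complex linear.
It is bounded below, since $\|Tv\|+\|T\overline v\|\ge2\max\{\|T\operatorname{Re}v\|,\|T\operatorname{Im}v\|\}$.
If $T$ were $\ell_2$-strictly singular, this operator would be a sum of two strictly singular operators, which is impossible.
\end{remark}

A sum of two narrow operators need not be narrow~\cite{PP}, but Mykhaylyuk~\cite{Myk} proved that narrowness survives compact perturbations.
On the spaces considered here, it survives a much larger class.

\begin{corollary}\label{cor:sum}
Let $E$ be a K\"othe space with $G\subset E$.
If $S\colon E\to X$ is narrow and $T\colon E\to X$ is $\ell_2$-strictly singular, then $S+T$ is narrow.
\end{corollary}

\begin{proof}
Otherwise, take $A$ and $c$ from Lemma~\ref{lem:stabilization} applied to $S+T$.
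By Lemma~\ref{lem:signs}(ii), there is a Rademacher system $(r_n)$ on $A$ with $\sum_n\|Sr_n\|^2<c^2/4$.
Then $\|T\sum_na_nr_n\|\ge\frac c2\|a\|_{\ell_2}$.
As in \eqref{eq:equivalence}, $T$ fixes a copy of $\ell_2$, a contradiction.
\end{proof}

\begin{corollary}
Let $2\le p<\infty$.
Every operator from $L_p[0,1]$ into $X$ is narrow if and only if $X$ contains no copy of $\ell_2$.
\end{corollary}

\begin{proof}
One implication is Theorem~\ref{thm:main}.
For the other, the inclusion $L_p[0,1]\subset L_2[0,1]$ followed by an isomorphic embedding into $X$ is not narrow.
\end{proof}

We close the section with the rearrangement invariant case.
As usual, such spaces are assumed to be separable or to have the Fatou property.
We use the following theorem from~\cite{HNS} (see also~\cite{AHS}): if a rearrangement invariant space $E$ on $[0,1]$ does not contain $G$, then the inclusion $E\subset L_1$ is strictly singular.

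\begin{theorem}\label{thm:ri}
For a rearrangement invariant space $E$ on $[0,1]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G\subset E$.
\item[(ii)] Every $\ell_2$-strictly singular operator from $E$ into a Banach space is narrow.
\item[(iii)] Every strictly singular operator from $E$ into a Banach space is narrow.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii), and (ii) clearly implies (iii).
If (i) fails, the inclusion $E\subset L_1$ is strictly singular. It is not narrow, because $\|r\|_1=\mu(A)$ for every sign $r$ on $A$.
\end{proof}

\section{Quadratic lower estimates}\label{sec:quadratic}

If we restrict ourselves to bounded perturbations, the almost extremal point of Lemma~\ref{lem:stabilization} can be replaced by an exact one.
This leads to an estimate for all bounded functions on a set, which improves with the smoothness of the range.

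For $1\le p\le2$, we call $X$ \emph{$p$-smooth} if there is $C>0$ such that
\begin{equation}\label{eq:smooth}
\frac{\|y+z\|^p+\|y-z\|^p}2\le\|y\|^p+C\|z\|^p\qquad(y,z\in X).
\end{equation}
Every Banach space is $1$-smooth, and $L_q$ is $\min\{q,2\}$-smooth for $1\le q<\infty$; see~\cite{BCL}.

We use the following case of Stegall's variational principle~\cite{Ste}.
If $K$ is a nonempty closed bounded convex subset of a Hilbert space $H$ and $\Phi\colon K\to\mathbb R$ is continuous and bounded above, then there are vectors $y\in H$ of arbitrarily small norm for which $\Phi+\langle\cdot,y\rangle$ attains its maximum on $K$.

\begin{theorem}\label{thm:quadratic}
Let $1\le p\le2$, let $X$ be $p$-smooth and let $T\colon L_\infty\to X$ be order-to-norm continuous.
Then $T$ fails to be narrow if and only if there are a set $A$ of positive measure and $c>0$ such that
\begin{equation}\label{eq:quadratic}
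\|Th\|^p\ge c\,\frac{\|h\|_2^2}{\|h\|_\infty^{2-p}}\qquad\text{for every nonzero }h\in L_\infty(A).
\end{equation}
\end{theorem}

\begin{proof}
If \eqref{eq:quadratic} holds, then $\|Tr\|^p\ge c\mu(A)$ for every sign $r$ on $A$, so $T$ is not narrow.

For the converse, take $A_0$ and $\delta$ from Lemma~\ref{lem:signs}(i).
The set $K:=\{x\in L_2\colon|x|\le\mathbf 1_{A_0}\}$ is closed, bounded and convex in $L_2$.
By order-to-norm continuity, the function $x\mapsto\|x\|_2^2-2\delta^{-p}\|Tx\|^p$ is continuous on $K$.
Hence there is $y\in L_2$ with $\|y\|_2<1$ such that
\[
\Psi(x):=\|x\|_2^2-2\delta^{-p}\|Tx\|^p+\langle x,y\rangle
\]
attains its maximum on $K$, say at $x_0$.

If $r$ is a sign on $A_0$, then $\Psi(r)<1-2+1=0=\Psi(0)$.
Thus $x_0$ is not a sign on $A_0$, and there is $\rho>0$ such that
\[
A:=\{\omega\in A_0\colon|x_0(\omega)|\le1-\rho\}
\]
has positive measure.
Let $|h|\le\rho\mathbf 1_A$.
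Then $x_0\pm h\in K$, and the linear term cancels when we average over the two signs.
By \eqref{eq:smooth},
\[
\Psi(x_0)\ge\frac{\Psi(x_0+h)+\Psi(x_0-h)}2\ge\Psi(x_0)+\|h\|_2^2-2C\delta^{-p}\|Th\|^p .
\]
Therefore $\|h\|_2^2\le2C\delta^{-p}\|Th\|^p$.
For an arbitrary nonzero $h\in L_\infty(A)$, we apply this to $\rho h/\|h\|_\infty$ and obtain \eqref{eq:quadratic} with $c=\delta^p\rho^{2-p}/(2C)$.
\end{proof}

The exponent $2-p$ is the one that appears in the gentle growth condition of~\cite{MPRS}.
When $p=2$, the supremum norm disappears from \eqref{eq:quadratic}, and we obtain the positive part of our answer to the question posed there.

\begin{corollary}\label{cor:two}
Let $2\le q<\infty$ and let $X$ be $2$-smooth.
An operator $T\colon L_q\to X$ fails to be narrow if and only if there are a set $A$ of positive measure and $c>0$ such that $\|Tx\|\ge c\|x\|_2$ for every $x\in L_q(A)$.
In particular, an operator on $L_2$ fails to be narrow if and only if it is an isomorphism on $L_2(A)$ for some set $A$ of positive measure.
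\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:quadratic} with $p=2$, and use that $L_\infty(A)$ is dense in $L_q(A)$.
\end{proof}

\section{Non-narrow operators on $L_p$ for $1<p<2$}\label{sec:counter}

We now show that Rosenthal's characterization breaks down between the exponents $1$ and $2$.

\begin{theorem}\label{thm:counter}
Let $1<p<2$.
There is an operator $T$ on $L_p[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] $\|Tr\|_p\ge(1-2^{1/2-1/p})\|r\|_p$ for every sign $r$ on every measurable set. In particular, $T$ is not narrow.
\item[(ii)] There is no set $A$ of positive measure such that $T$ is an isomorphism on $L_p(A)$.
\end{enumerate}
\end{theorem}

The starting point is the classical fact that the spectrum of an operator acting on several $L_s$-spaces may depend on $s$.
We first build a shift which is a strict contraction on $L_2$ but has $1$ as an approximate eigenvalue on $L_p$.
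We then let it act on every coordinate of an infinite product, so that its approximate eigenvectors can be placed inside any given set.

Set $\kappa:=2^{1/2-1/p}<1$, and let $q>2$ be the exponent conjugate to $p$.

\begin{lemma}\label{lem:shift}
There are operators $U$ and $U^*$ on $L_\infty[0,1]$, with $\langle Uf,g\rangle=\langle f,U^*g\rangle$ for all $f,g\in L_\infty[0,1]$, which have the following properties.
\begin{enumerate}
\item[(a)] The functions $Uf$ and $U^*f$ always have mean zero.
\item[(b)] $\|Uf\|_2\le\kappa\|f\|_2$, $\|U^*f\|_2\le\kappa\|f\|_2$ and $\|U^*f\|_q\le\|f\|_q$.
\item[(c)] For every $N\in\mathbb N$, there is $f_N\in L_\infty[0,1]$ of mean zero with $\|f_N\|_p=1$ and $\|f_N-Uf_N\|_p=N^{-1/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$, let $v_k$ be a sign of mean zero on $B_k:=[2^{-k},2^{1-k})$, and put $c_k(f):=2^k\int fv_k$.
Define
\[
Uf:=2^{-1/p}\sum_{k=1}^\infty c_{k+1}(f)\,v_k\qquad\text{and}\qquad U^*f:=2^{1-1/p}\sum_{k=1}^\infty c_k(f)\,v_{k+1}.
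\]
These operators are bounded on $L_\infty[0,1]$, they are adjoint to each other, and they satisfy (a).

Let $1\le s<\infty$. Jensen's inequality gives $2^{-k}|c_k(f)|^s\le\int_{B_k}|f|^s$.
Therefore,
\[
\|Uf\|_s^s=2^{1-s/p}\sum_{k=1}^\infty2^{-k-1}|c_{k+1}(f)|^s\le2^{1-s/p}\|f\|_s^s .
\]
Taking $s=2$ and $s=p$, and using duality, we obtain (b).

Finally, the functions $e_k:=2^{k/p}v_k$ are disjointly supported and normalized in $L_p$.
They satisfy $Ue_1=0$ and $Ue_{k+1}=e_k$.
Hence $f_N: = N^{-1/p}\sum_{k=1}^Ne_k$ satisfies $f_N-Uf_N=N^{-1/p}e_N$, which proves (c).
\end{proof}

We also need the Burkholder--Rosenthal inequality (see \cite{Bur} and \cite[Theorem~2.12]{HH}).
For $2\le q<\infty$, every finite martingale difference sequence $(d_n)$ satisfies
\begin{equation}\label{eq:BR}
\Big\|\sum_nd_n\Big\|_q\asymp\Big\|\Big(\sum_n\mathbb E_{n-1}d_n^2\Big)^{1/2}\Big\|_q+\Big(\sum_n\|d_n\|_q^q\Big)^{1/q},
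\end{equation}
where $\mathbb E_n$ are the conditional expectations of the filtration and the constants depend only on $q$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We work on $\Omega=[0,1]^{\mathbb N}$ with the product measure $\mu$, which is isomorphic to $[0,1]$ as a measure space.
Let $\mathbb E_n$ be the conditional expectation onto the first $n$ coordinates, and put $\Delta_n:=\mathbb E_n-\mathbb E_{n-1}$.
Let $\mathcal D$ be the space of bounded functions which depend on finitely many coordinates.
Write $U_n$ and $U_n^*$ for $U$ and $U^*$ acting in the $n$-th variable.
For $x\in\mathcal D$, define the finite sums
\[
Sx:=\sum_{n\ge1}U_n\Delta_nx\qquad\text{and}\qquad S'x:=\sum_{n\ge1}U_n^*\Delta_nx .
\]
By Lemma~\ref{lem:shift}(a), both are sums of martingale differences.
By orthogonality, $\langle Sx,y\rangle=\langle x,S'y\rangle$ for $x,y\in\mathcal D$, and
\begin{equation}\label{eq:L2}
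\|Sx\|_2^2=\sum_n\|U_n\Delta_nx\|_2^2\le\kappa^2\|x\|_2^2 .
\end{equation}

We next check that $S$ is bounded on $L_p$.
Let $y\in\mathcal D$. Applying Lemma~\ref{lem:shift}(b) in the $n$-th variable, we get
\[
\mathbb E_{n-1}(U_n^*\Delta_ny)^2\le\mathbb E_{n-1}(\Delta_ny)^2\qquad\text{and}\qquad\|U_n^*\Delta_ny\|_q\le\|\Delta_ny\|_q .
\]
Two applications of \eqref{eq:BR} give $\|S'y\|_q\le C_q\|y-\mathbb E_0y\|_q\le2C_q\|y\|_q$.
By duality, $S$ extends to a bounded operator on $L_p$.
Convergence in $L_2$ implies convergence in $L_p$, so this extension satisfies $\|Sx\|_2\le\kappa\|x\|_2$ for every $x\in L_2$, by \eqref{eq:L2}.
We define
\[
T:=I-S .
\]

To prove (i), let $r$ be a sign on a set $A$ of positive measure.
By H\"older's inequality,
\[
\|Tr\|_p\,\mu(A)^{1/q}\ge\langle Tr,r\rangle\ge(1-\kappa)\|r\|_2^2=(1-\kappa)\mu(A).
\]
Thus $\|Tr\|_p\ge(1-\kappa)\mu(A)^{1/p}=(1-\kappa)\|r\|_p$.

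To prove (ii), let $\mu(A)>0$ and fix $N\in\mathbb N$.
Choose sets $C_n$, depending only on the first $n-1$ coordinates, with $\mu(A\triangle C_n)\to0$.
Define
\[
x_n(\omega):=\mathbf 1_{C_n}(\omega)f_N(\omega_n)\qquad\text{and}\qquad y_n(\omega):=\mathbf 1_A(\omega)f_N(\omega_n).
\]
Since $f_N$ has mean zero, $\Delta_nx_n=x_n$ and $\Delta_kx_n=0$ for $k\ne n$.
Hence $Tx_n(\omega)=\mathbf 1_{C_n}(\omega)(f_N-Uf_N)(\omega_n)$, and by independence
\[
\|x_n\|_p=\mu(C_n)^{1/p}\qquad\text{and}\qquad\|Tx_n\|_p=N^{-1/p}\mu(C_n)^{1/p}.
\]
Moreover, $\|x_n-y_n\|_p\le\|f_N\|_\infty\,\mu(A\triangle C_n)^{1/p}\to0$.
It follows that
\[
\lim_{n\to\infty}\frac{\|Ty_n\|_p}{\|y_n\|_p}=N^{-1/p}.
\]
As $y_n\in L_p(A)$ and $N$ is arbitrary, $T$ is not bounded below on $L_p(A)$.
\end{proof}

Together with Corollary~\ref{cor:two}, this answers the question of~\cite{MPRS} for every $1<p\le2$.

\section{Ranges of vector measures}\label{sec:lyapunov}

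In this last section we apply Theorem~\ref{thm:main} to vector measures.
The link between narrow operators and convexity of ranges is taken from~\cite{KP}.
For measures of bounded variation, Uhl~\cite{Uhl} proved that the closure of the range is convex under the Radon--Nikod\'ym property. Part (i) below gives a different sufficient condition.

\begin{theorem}\label{thm:lyapunov}
Let $X$ be a Banach space which contains no copy of $\ell_2$, and let $m\colon\Sigma\to X$ be an atomless countably additive measure.
The closure of $m(\Sigma)$ is convex in each of the following cases:
\begin{enumerate}
\item[(i)] $m$ has bounded variation;
\item[(ii)] $X$ has finite cotype.
\end{enumerate}
Consequently, a Banach space of finite cotype has the Lyapunov property if and only if it contains no copy of $\ell_2$.
\end{theorem}

\begin{proof}
We may assume that $m\ne0$.
By the Bartle--Dunford--Schwartz theorem~\cite[Chapter~I]{DU}, there is a probability measure $\mu$ with the same null sets as $m$, and the operator $Tx:=\int x\,dm$ is order-to-norm continuous on $L_\infty(\mu)$.
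Since $m$ is atomless, so is $\mu$.

We claim that $T$ extends to a bounded operator on $L_p(\lambda)$, for some $p<\infty$ and some probability measure $\lambda$ equivalent to $\mu$.
In case (i), take $p=1$ and let $\lambda$ be the normalized variation of $m$.

In case (ii), we use Maurey's theorem that every operator from a $C(K)$-space into a space of finite cotype is $p$-summing for some $p<\infty$~\cite[Theorem~11.14]{DJT}.
Pietsch's domination theorem then gives a positive functional $\nu$ on $L_\infty(\mu)$ with $\|Tx\|^p\le\nu(|x|^p)$.
By the Yosida--Hewitt decomposition, $\nu=\varphi\,d\mu+\nu_s$, where $0\le\varphi\in L_1(\mu)$, $\nu_s\ge0$, and there are sets $B_n$ with $\mu(B_n)\to0$ and $\nu_s(\mathbf 1_{\Omega\setminus B_n})=0$.
Hence, for $x\in L_\infty(\mu)$,
\[
\|Tx\|^p=\lim_{n\to\infty}\|T(x\mathbf 1_{\Omega\setminus B_n})\|^p\le\int|x|^p\varphi\,d\mu .
\]
The normalization of $(1+\varphi)\,d\mu$ is the required measure $\lambda$.

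Since $X$ contains no copy of $\ell_2$, the extension of $T$ is $\ell_2$-strictly singular. By Theorem~\ref{thm:main}, it is narrow.
Let $A_1,A_2\in\Sigma$ and $\varepsilon>0$, and set $D:=A_1\triangle A_2$.
Choose $B\subset D$ with $\|T(\mathbf 1_B-\mathbf 1_{D\setminus B})\|<2\varepsilon$.
Then
\[
\Big\|m\big((A_1\cap A_2)\cup B\big)-\frac{m(A_1)+m(A_2)}2\Big\|=\Big\|m(B)-\frac{m(D)}2\Big\|<\varepsilon .
\]
So the closure of $m(\Sigma)$ contains the midpoint of any two of its points, and it is therefore convex.

For the last assertion, it remains to consider a space $X$ which admits an isomorphic embedding $J\colon L_2[0,1]\to X$.
The measure $A\mapsto J\mathbf 1_A$ is atomless and countably additive.
Its range is closed and contains $0$ and $J\mathbf 1$, but not their midpoint.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} S.~V. Astashkin, F.~L. Hern\'andez and E.~M. Semenov, \emph{Strictly singular inclusions of rearrangement invariant spaces and Rademacher spaces}, Studia Math. \textbf{193} (2009), 269--283.

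\bibitem{BCL} K.~Ball, E.~A. Carlen and E.~H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.

\bibitem{BR} J.~Bourgain and H.~P. Rosenthal, \emph{Applications of the theory of semi-embeddings to Banach space theory}, J. Funct. Anal. \textbf{52} (1983), 149--188.

\bibitem{Bur} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{DJT} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely Summing Operators}, Cambridge Univ. Press, 1995.

\bibitem{DU} J.~Diestel and J.~J. Uhl, \emph{Vector Measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{FR} J.~Flores and C.~Ruiz, \emph{Domination by positive narrow operators}, Positivity \textbf{7} (2003), 303--321.

\bibitem{HH} P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

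\bibitem{HNS} F.~L. Hern\'andez, S.~Ya. Novikov and E.~M. Semenov, \emph{Strictly singular embeddings between rearrangement invariant spaces}, Positivity \textbf{7} (2003), 119--124.

\bibitem{JMST} W.~B. Johnson, B.~Maurey, G.~Schechtman and L.~Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{19} (1979), no.~217.

\bibitem{KP} V.~M. Kadets and M.~M. Popov, \emph{On the Liapunov convexity theorem with applications to sign-embeddings}, Ukrainian Math. J. \textbf{44} (1992), 1091--1098.

\bibitem{KS} V.~M. Kadets and G.~Schechtman, \emph{The Lyapunov theorem for $\ell_p$-valued measures}, St. Petersburg Math. J. \textbf{4} (1993), 961--966.

\bibitem{KSW} V.~M. Kadets, R.~V. Shvidkoy and D.~Werner, \emph{Narrow operators and rich subspaces of Banach spaces with the Daugavet property}, Studia Math. \textbf{147} (2001), 269--298.

\bibitem{Lin} J.~Lindenstrauss, \emph{A short proof of Liapounoff's convexity theorem}, J. Math. Mech. \textbf{15} (1966), 971--972.

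\bibitem{Myk} V.~Mykhaylyuk, \emph{On the sum of a narrow and a compact operators}, J. Funct. Anal. \textbf{266} (2014), 5912--5920.

\bibitem{MPRS} V.~Mykhaylyuk, M.~Popov, B.~Randrianantoanina and G.~Schechtman, \emph{Narrow and $\ell_2$-strictly singular operators from $L_p$}, Israel J. Math. \textbf{203} (2014), 81--108.

\bibitem{PP} A.~M. Plichko and M.~M. Popov, \emph{Symmetric function spaces on atomless probability spaces}, Dissertationes Math. \textbf{306} (1990), 1--85.

\bibitem{PR} M.~Popov and B.~Randrianantoanina, \emph{Narrow Operators on Function Spaces and Vector Lattices}, De Gruyter Stud. Math. 45, De Gruyter, 2013.

\bibitem{RRV} G.~Ribeiro and D.~L. Rodr\'iguez-Vidanes, \emph{The super Alternative Daugavet property, unconditional bases and SCD geometry}, arXiv:2607.12880 (2026).

\bibitem{Ros} H.~P. Rosenthal, \emph{Embeddings of $L^1$ in $L^1$}, Contemp. Math. \textbf{26} (1984), 335--349.

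\bibitem{Ste} C.~Stegall, \emph{Optimization of functions on certain subsets of Banach spaces}, Math. Ann. \textbf{236} (1978), 171--176.

\bibitem{Uhl} J.~J. Uhl, \emph{The range of a vector-valued measure}, Proc. Amer. Math. Soc. \textbf{23} (1969), 158--163.

\end{thebibliography}

\end{document}
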